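\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\metaVP}{\mathsf{metaVP}}
\newcommand{\metaVQP}{\mathsf{metaVQP}}

\title{Algebraic metacomplexity and linear spans of orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

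\begin{abstract}
Van den Berg, Dutta, Gesmundo, Ikenmeyer and Lysikov proved that projecting a metapolynomial onto a weight space, an isotypic component, a highest weight space or a Gelfand--Tsetlin component increases its circuit size only quasipolynomially.
We give a proof of less than a page: each projection lies in the linear span of the orbit of the metapolynomial, and counting monomials shows that this span has small dimension.
The proof uses no Lie algebras and changes only the input gates of the given circuit before adding up copies of it.
For polynomials in $k$ variables, it lowers the exponents $2k^3$ and $2k^4$ in the blowup to $O(k^2)$.
We also show that algebraic natural proofs can be turned into highest weight vectors with only a polynomial blowup.
\end{abstract}

{\small\textbf{2020 Math.~Subj.~Class.:} 68Q15, 20G05}

\section{Introduction}\label{sec:intro}

Many lower bounds in algebraic complexity are certified by a \emph{metapolynomial}: a polynomial in the coefficients of the input polynomial that vanishes on all easy inputs, but not on a hard one.
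When the complexity measure is invariant under changes of coordinates, the certificate can be taken to be isotypic, or even a highest weight vector \cite{Gro15}.
From the viewpoint of algebraic natural proofs \cite{GKSS17,FSV18}, it matters whether this step keeps the certificate easy to compute.

The main theorem of van den Berg, Dutta, Gesmundo, Ikenmeyer and Lysikov \cite[Thm.~1.1]{BDGIL25} says that it does, up to a quasipolynomial factor.
Their proof builds the projectors from Casimir elements and implements them with the help of the Poincar\'e--Birkhoff--Witt theorem.
We show that all four parts of the theorem, with better bounds, follow from a dimension count.
The only representation theory in the proof is the classical material needed to define the four projections, which we recall now.

\paragraph{Metapolynomials}
Fix integers $\delta,d,k\geq 1$.
For $\nu\in\bbN^k$ with $|\nu|:=\sum_i\nu_i=d$, the \emph{metavariable} $c_\nu$ is the linear function that sends a form $f\in\bbC[x_1,\ldots,x_k]_d$ to its coefficient of $x^\nu$.
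A metapolynomial of \emph{format} $(\delta,d,k)$ is a homogeneous polynomial of degree $\delta$ in the metavariables.
We write $W$ for the vector space of these metapolynomials.
The \emph{weight} of a product $c_{\nu_1}\cdots c_{\nu_\delta}$ is $\nu_1+\cdots+\nu_\delta$.

\paragraph{Algebraic circuits}
We use the model of \cite{BDGIL25}.
Input gates carry affine linear functions of the metavariables, all other gates add or multiply two values, and edges carry scalars that rescale the values passing along them.
The size is the number of gates, and $\cc(\Delta)$ is the least size of a circuit computing $\Delta$.
Multiplying the output by a scalar requires no extra gate.

\paragraph{Representation theory}
The group $\GL_k$ acts on metapolynomials by
\[
(g\cdot\Delta)(f)=\Delta(f\circ g).
\]
We call $g\cdot\Delta$ a \emph{translate} of $\Delta$.
Let $H$ be the group $\bbT\subseteq\GL_k$ of diagonal matrices, or one of the groups $\GL_1\subset\cdots\subset\GL_k$, embedded as upper left blocks.
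Every $H$-subrepresentation of $W$ is a direct sum of irreducible ones \cite{FH91}.
The sum of all irreducible $H$-subrepresentations of $W$ of a given isomorphism type $\tau$ is the \emph{$\tau$-isotypic component for $H$}, and $W$ is the direct sum of these components.
Let $\Pi^H_\tau$ be the projection onto this component along the others.

For $H=\bbT$ the components are the \emph{weight spaces}, each spanned by the products of metavariables of one weight.
For $H=\GL_\ell$ the types are partitions with at most $\ell$ parts.
When no group is named, \emph{$\lambda$-isotypic} refers to $\GL_k$.

Let $T$ be a semistandard tableau with $\delta d$ boxes and entries in $\{1,\ldots,k\}$, and let $T^{(\ell)}$ be the shape formed by its entries $\leq\ell$.
The \emph{$T$-isotypic space} $W_T$ consists of the elements of $W$ that are $T^{(\ell)}$-isotypic for $\GL_\ell$ for every $\ell=1,\ldots,k$.%
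\footnote{In \cite[Sec.~4.5]{BDGIL25} this space is described by the central characters of the Lie algebras of $\GL_1,\ldots,\GL_k$. The descriptions agree, because central characters distinguish irreducible representations. Partitions with more than $k$ parts and tableaux with an entry larger than $k$ index the zero space.}
The projection onto $W_T$ is the one given by the Gelfand--Tsetlin decomposition $W=\bigoplus_T W_T$ \cite{GT50,Mol06}.
If $T$ has shape $\lambda$ and each row $i$ contains only the entry $i$, then $W_T$ is the \emph{highest weight space} of weight $\lambda$.
Its nonzero elements, the \emph{highest weight vectors}, are the nonzero metapolynomials of weight $\lambda$ fixed by all upper triangular matrices with unit diagonal.
The projection onto it can also be written as $\Pi^{\bbT}_\lambda\Pi^{\GL_k}_\lambda$.

Throughout the paper, put
\[
R:=\binom{\delta d+k^2-1}{k^2-1}\leq(\delta d+1)^{k^2-1}.
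\]
This is the number of monomials of degree $\delta d$ in $k^2$ variables.

\begin{theorem}[Main theorem]\label{thm:main}
Suppose that a metapolynomial $\Delta$ of format $(\delta,d,k)$ has a circuit of size $s$.
Then the projection of $\Delta$ onto
\begin{enumerate}
\item the weight space of any weight $\mu$,
\item the $\lambda$-isotypic component for any partition $\lambda\vdash\delta d$,
\item the highest weight space of any weight $\lambda\vdash\delta d$, or
\item the $T$-isotypic space for any semistandard tableau $T$ of shape $\lambda\vdash\delta d$
\end{enumerate}
has a circuit of size at most $(s+1)R\leq(s+1)(\delta d+1)^{k^2-1}$.
\end{theorem}

The bounds of \cite[Thm.~1.1]{BDGIL25} in these four cases are
\[
O\big(s(\delta d)^{2k^3}\big),\quad
O\big(sk^{2k^2}(\delta d)^{2k^3}\big),\quad
O\big(s(k+1)^{2k^2}(\delta d)^{2k^3}\big),\quad
O\big(sk^{2k^2}(\delta d)^{2k^4}\big).
\]
Theorem~\ref{thm:main} implies all of them, with an absolute constant.
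Indeed, if $\delta d\geq2$, then $\delta d+1\leq(\delta d)^2$ and our bound is at most $2s(\delta d)^{2k^2}$.
If $\delta d=1$, then every element of $W$ is computed by a single input gate.

The same argument sharpens \cite[Cor.~1.2]{BDGIL25}, which addresses Open Question~2 of \cite{GKSS17} with the bound $O(sk^{2k^2}(\delta d)^{2k^4+k^2})$.

\begin{corollary}\label{cor:irreducible}
If an irreducible $\GL_k$-subrepresentation $V\subseteq W$ contains a nonzero $\Delta$ with $\cc(\Delta)\leq s$, then $\cc(\Gamma)\leq(s+1)\dim V\leq(s+1)R$ for every $\Gamma\in V$.
\end{corollary}
\begin{proof}
By irreducibility the translates of $\Delta$ span $V$. Apply Lemma~\ref{lem:span} below.
\end{proof}

\begin{remark}
The new circuit is a sum of disjoint copies of the old one with different input labels.
Hence Theorem~\ref{thm:main} holds with the same bound for formulas, and the product depth does not increase.
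\end{remark}

\paragraph{Organization of the paper}
Section~\ref{sec:context} discusses earlier work and algebraic natural proofs, and Section~\ref{sec:outline} compares our proof with the original one.
Sections~\ref{sec:reps} and~\ref{sec:circuits} contain the entire proof of Theorem~\ref{thm:main}.
The appendices are not needed for it.
Appendix~\ref{app:natural} proves the polynomial bound for natural proofs, and Appendix~\ref{app:explicit} makes the choice of translates explicit.

\section{Context and consequences}\label{sec:context}

\subsection{Linear spans of orbits}

Our proof takes place in the subrepresentation
\[
M(\Delta):=\operatorname{span}\{g\cdot\Delta\mid g\in\GL_k\}\subseteq W.
\]
This is a test module in the sense of Grochow \cite{Gro15}.
Grochow, Kumar, Saks and Saraf \cite[Sec.~4.1]{GKSS17} consider this span, and they note that it has finite dimension and that complexity is constant on an orbit.
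The bound $\dim M(\Delta)\leq R$ is classical as well: $R$ is the dimension of the Schur algebra, through which $\GL_k$ acts on every homogeneous polynomial representation of degree $\delta d$ \cite[Ch.~2]{Gre80}.
We prove the bound directly.
Writing a projection as a linear combination of translates generalizes the folklore extraction of homogeneous parts by interpolation, which is the motivating example in \cite[Sec.~2.2]{BDGIL25}.

Our contribution is the observation that these ingredients already give the whole theorem.
The only earlier proof that we know is the one in \cite{BDGIL25}.

\subsection{Algebraic natural proofs}

Fix a complexity measure that is invariant under invertible linear changes of variables, and let $\calC$ be the class of p-families on which it is polynomially bounded.
Consider sequences $(\Delta_n)$ of format $(\delta(n),n,k(n))$ with $k(n)$ polynomially bounded, and let $N=\binom{k(n)+n-1}{n}$ be the number of metavariables.
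Such a sequence lies in $I(\calC)$ if, for every polynomially bounded $r$ and all large $n$, $\Delta_n$ vanishes on the forms of complexity at most $r(n)$.
It lies in $\metaVP$ if $\delta(n)$ and $\cc(\Delta_n)$ are polynomially bounded in $N$.
The class $\metaVQP$ allows $\cc(\Delta_n)$ to be quasipolynomial in $N$.

In this regime $k(n)$ is polylogarithmic in $N$, so the factor $R$ is quasipolynomial.
It is shown in \cite[Sec.~2.5]{BDGIL25} that natural proofs in $\metaVQP$ can be taken to be isotypic.
For that purpose one needs only \emph{some} nonzero isotypic element of $M(\Delta)$, and this is cheaper to obtain than a prescribed projection.

\begin{theorem}\label{thm:hwv}
If $0\neq\Delta\in W$ and $\cc(\Delta)\leq s$, then $M(\Delta)$ contains a highest weight vector $\Gamma$ with $\cc(\Gamma)\leq(s+1)\big((\delta d)^2+1\big)$.
\end{theorem}

We prove this in Appendix~\ref{app:natural}.
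The strategy of changing coordinates and extracting a leading term was used for determinantal and Pfaffian ideals by Andrews and Forbes \cite{AF22} in border complexity, and by Dey and Guo \cite{DG25} in exact complexity via the isolation lemma.
We isolate a term by choosing a weight of maximal length, a standard device in Lie theory.

\begin{corollary}
If $I(\calC)\cap\metaVP$ contains a sequence with infinitely many nonzero members, then it contains such a sequence whose nonzero members are highest weight vectors.
\end{corollary}
\begin{proof}
If $k(n)=1$, a nonzero $\Delta_n$ is already a highest weight vector.
Otherwise $n<N$, so replacing a nonzero $\Delta_n$ by the element $\Gamma_n$ from Theorem~\ref{thm:hwv} costs a factor polynomial in $N$.
Since $\Gamma_n\in M(\Delta_n)$, it vanishes on every $\GL_{k(n)}$-stable set on which $\Delta_n$ vanishes.
\end{proof}

The vector $\Gamma$ may vanish on the orbit of a given hard polynomial even if $\Delta$ does not.
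To preserve a lower bound for a specified polynomial, one still uses Theorem~\ref{thm:main}.

\section{Outline of the proof}\label{sec:outline}

In \cite{BDGIL25} each projector is first constructed in the universal enveloping algebra.
This uses the Harish-Chandra isomorphism and the separation of irreducible representations by Casimir elements.
The projector is then expanded in a Poincar\'e--Birkhoff--Witt basis, and all basis elements are pushed through the circuit gate by gate with the Leibniz rule.

We need none of these steps, because we need no formula for the projector.
It suffices to know that the projection of $\Delta$ lies in $M(\Delta)$ (Lemma~\ref{lem:stable}), since \emph{every} element of $M(\Delta)$ has a small circuit (Lemma~\ref{lem:span}).

\section{Projections and subrepresentations}\label{sec:reps}

\begin{lemma}\label{lem:stable}
Each projection in Theorem~\ref{thm:main} maps every $\GL_k$-subrepresentation $M\subseteq W$ into itself.
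\end{lemma}
\begin{proof}
Let $H$ be one of $\bbT,\GL_1,\ldots,\GL_k$.
Then $M$ is a sum of irreducible $H$-subrepresentations, and on each of them $\Pi^H_\tau$ is either the identity or zero.
Thus $\Pi^H_\tau(M)\subseteq M$, which settles cases 1 and~2.

The projection onto $W_T$ is the product
\[
\Pi^{\GL_1}_{T^{(1)}}\,\Pi^{\GL_2}_{T^{(2)}}\cdots\Pi^{\GL_k}_{T^{(k)}}.
\]
Indeed, on a summand $W_S$ the $\ell$-th factor is the identity if $S^{(\ell)}=T^{(\ell)}$ and zero otherwise, and these shapes agree for all $\ell$ exactly when $S=T$.
Every factor preserves $M$. This settles case~4, of which case~3 is an instance.
\end{proof}

\section{Efficient circuits for the projections}\label{sec:circuits}

\begin{lemma}\label{lem:span}
Let $0\neq\Delta\in W$ have a circuit of size $s$, and let $m=\dim M(\Delta)$.
Then $m\leq R$, and every element of $M(\Delta)$ has a circuit of size at most $(s+1)m$.
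\end{lemma}
\begin{proof}
Each coefficient of $f\circ g$ is linear in the coefficients of $f$ and homogeneous of degree $d$ in the $k^2$ entries of $g$.
Substituting these coefficients into $\Delta$ and expanding gives
\[
g\cdot\Delta=\sum_{p}p(g)\,\Delta_p,
\]
where $p$ runs over the $R$ monomials of degree $\delta d$ in the entries of $g$, and the $\Delta_p\in W$ do not depend on $g$.
So $M(\Delta)$ lies in the span of the $\Delta_p$, and $m\leq R$.

The translates of $\Delta$ span $M(\Delta)$, so some $m$ of them form a basis.
Each translate $g\cdot\Delta$ has a circuit of size $s$: in the circuit for $\Delta$, replace every input label $\Theta$ by $g\cdot\Theta$, which is again affine linear.
A linear combination of $m$ translates therefore needs at most $ms+(m-1)$ gates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\Delta\neq0$.
The space $M(\Delta)$ is a $\GL_k$-subrepresentation containing $\Delta$, so by Lemma~\ref{lem:stable} it contains each of the four projections of $\Delta$.
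By Lemma~\ref{lem:span} each of them has a circuit of size at most $(s+1)R$.
\end{proof}

\begin{example}
In format $(2,2,2)$, the metapolynomial $\Delta=c_{20}c_{02}$ has the isotypic components $\frac16(c_{11}^2+2c_{20}c_{02})$ of type $(4)$ and $\frac16(4c_{20}c_{02}-c_{11}^2)$ of type $(2,2)$.
For $g_z=\left(\begin{smallmatrix}1&1\\z&-z\end{smallmatrix}\right)$ we have $g_z\cdot\Delta=(c_{20}+z^2c_{02})^2-z^2c_{11}^2$.
With $\mathrm i=\sqrt{-1}$, the second component is thus a combination of three translates:
\[
\tfrac16(4c_{20}c_{02}-c_{11}^2)=\tfrac13\Delta+\tfrac1{12}\,g_1\cdot\Delta-\tfrac1{12}\,g_{\mathrm i}\cdot\Delta.
\]
\end{example}

\appendix

\section{Highest weight vectors with polynomial blowup}\label{app:natural}

\begin{proof}[Proof of Theorem~\ref{thm:hwv}]
Let $\Omega$ be the set of weights of the nonzero weight vectors in $M(\Delta)$.
By Lemma~\ref{lem:stable}, every nonzero weight component of an element of $M(\Delta)$ lies in $M(\Delta)$, so its weight is in $\Omega$.
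The finite nonempty set $\Omega$ is closed under permuting coordinates, because permutation matrices preserve $M(\Delta)$.
Choose $\lambda\in\Omega$ of maximal Euclidean norm with $\lambda_1\geq\cdots\geq\lambda_k$.
Since the translates span $M(\Delta)$, some translate $\Theta=\sum_{\mu\in\Omega}\Theta_\mu$ of $\Delta$ has a nonzero component $\Gamma:=\Theta_\lambda$ of weight $\lambda$.

We first bound $\cc(\Gamma)$. For $t\neq0$ we have
\[
\diag(t^{\lambda_1},\ldots,t^{\lambda_k})\cdot\Theta=\sum_{\mu\in\Omega}t^{\langle\lambda,\mu\rangle}\Theta_\mu.
\]
If $\mu\in\Omega$ and $\mu\neq\lambda$, then $0\leq2\langle\lambda,\mu\rangle<\|\lambda\|^2+\|\mu\|^2\leq2\|\lambda\|^2$.
So the right-hand side is a polynomial in $t$ of degree $\|\lambda\|^2\leq(\delta d)^2$ with leading coefficient $\Gamma$.
Interpolation at nonzero values of $t$ expresses $\Gamma$ as a linear combination of $(\delta d)^2+1$ translates of $\Delta$.
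The size bound follows as in Lemma~\ref{lem:span}.

Now let $u$ be the identity matrix with an extra entry $z\in\bbC$ in position $(i,j)$, where $i<j$.
Passing from $f$ to $f\circ u$ substitutes $x_i+zx_j$ for $x_i$.
Writing $e_1,\ldots,e_k$ for the unit vectors, we get
\[
u\cdot c_\nu=\sum_{r=0}^{\nu_j}\binom{\nu_i+r}{r}z^r\,c_{\nu+r(e_i-e_j)}.
\]
Hence $u\cdot\Gamma-\Gamma\in M(\Delta)$ involves only weights $\lambda+r(e_i-e_j)$ with $r\geq1$.
None of these is in $\Omega$, because
\[
\|\lambda+r(e_i-e_j)\|^2=\|\lambda\|^2+2r(\lambda_i-\lambda_j)+2r^2>\|\lambda\|^2.
\]
Therefore $u\cdot\Gamma=\Gamma$.
The matrices $u$ generate the group of upper triangular matrices with unit diagonal, so $\Gamma$ is a highest weight vector.
\end{proof}

\section{An explicit choice of translates}\label{app:explicit}

The projectors in \cite{BDGIL25} are explicit, whereas the basis in Lemma~\ref{lem:span} depends on $\Delta$.
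Classical Lagrange interpolation on a simplex removes this dependence and keeps the bound.

Put $D=\delta d$, and let $A$ and $B$ range over the $R$ matrices in $\bbN^{k\times k}$ whose entries sum to $D$.
The matrices $g_A=A+(D+1)\,\id$ are strictly diagonally dominant, hence invertible.
Let $Q$ be the space of forms of degree $D$ in the entries of a $k\times k$ matrix $Y$, and define
\[
\sigma=\frac{\sum_{i,j}Y_{ij}}{D+k(D+1)},\qquad
Z=Y-(D+1)\,\sigma\,\id,\qquad
L_A=\prod_{i,j}\prod_{r=0}^{A_{ij}-1}\frac{Z_{ij}-r\sigma}{A_{ij}-r}\ \in Q.
\]
The group $\GL_k$ acts on $Q$ by $(g\cdot q)(Y)=q(Yg)$.
By the proof of Lemma~\ref{lem:stable}, each projection $\Pi$ in Theorem~\ref{thm:main} is a product of isotypic projections $\Pi^H_\tau$.
The same product defines $\Pi$ on $Q$.

\begin{theorem}
Let $\alpha_A=(\Pi L_A)(\id)$. Then $\Pi\Delta=\sum_A\alpha_A\,(g_A\cdot\Delta)$ for every $\Delta\in W$.
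\end{theorem}
\begin{proof}
At $Y=g_B$ we have $\sigma=1$ and $Z=B$.
Thus $L_A(g_B)=\prod_{i,j}\binom{B_{ij}}{A_{ij}}$, which is $1$ if $A=B$ and $0$ otherwise.
Since $\dim Q=R$, it follows that $q=\sum_Aq(g_A)L_A$ for all $q\in Q$.

For a fixed form $f$, the map $\phi\colon W\to Q$ given by $\phi(\Delta)(Y)=\Delta(f\circ Y)$ is $\GL_k$-equivariant.
It sends each irreducible $H$-subrepresentation to zero or to an isomorphic one, so it commutes with every $\Pi^H_\tau$, and hence with $\Pi$.
Therefore
\[
(\Pi\Delta)(f)=\phi(\Pi\Delta)(\id)=\big(\Pi\,\phi(\Delta)\big)(\id)=\sum_A\Delta(f\circ g_A)\,(\Pi L_A)(\id).\qedhere
\]
\end{proof}

\end{document}
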